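\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\Dsc}{\mathcal D_{\rm sc}}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ft}{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
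\newcommand{\step}[1]{\smallskip\noindent$\bullet$ \textbf{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Phase diagram of the focusing Hartree $\Phi^4_3$-measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H30, 81T08, 82B26, 35Q55}
\keywords{Hartree $\Phi^4_3$-measure; normalizability; critical chemical potential}

\begin{abstract}
Oh, Okamoto, and Tolomeo (2024) studied the focusing Gibbs measure on $\T^3$ with a Hartree interaction of order $\be$ and strength $\s$, tamed by $A|\int\wick{u^2}|^\g$, and found a phase transition at $\be=2$. Their construction requires a large chemical potential $A$, a restricted range of $\g$, and small $\s$ when $\be=2$. We decide normalizability for all $\be>1$ and all $\s,A,\g>0$, including every point of the phase boundary. In particular, we find the optimal exponent $\g$ and the exact critical chemical potential. At the critical chemical potential, the answer changes at the new thresholds $\be=\frac52$ and $\be=5$. For $\be=\frac52$ and for $\be>5$, there is a further transition in $\s$, which we also resolve at its endpoint. Whenever the measure is normalizable, the truncated measures converge to it in total variation.
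\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The focusing Hartree $\Phi^4_3$-measure}

This paper concerns the Gibbs measure on $\T^3=(\R/2\pi\Z)^3$ with the formal expression
\begin{equation}\label{rho}
d\rho(u)=Z^{-1}\exp\bigg(\frac\s4\int_{\T^3}(V*\wick{u^2})\,\wick{u^2}\,dx-A\Big|\int_{\T^3}\wick{u^2}\,dx\Big|^\g\bigg)d\mu(u).
\end{equation}
Here $\mu$ is the real Gaussian field with covariance $(1-\Delta)^{-1}$, and $V$ is the Bessel potential: $\ft V(n)=\jb n^{-\be}$ with $\jb n=(1+|n|^2)^{1/2}$. The coupling constant $\s$, the chemical potential $A$, and the exponent $\g$ are positive. We ask for which parameters $Z$ is finite.

Focusing Gibbs measures, with a cutoff on the mass or a taming by a power of it, go back to Lebowitz, Rose, and Speer \cite{LRS}; see also \cite{CFL}. Brydges and Slade \cite{BS} showed that the local quartic model does not exist in two dimensions. In three dimensions, Bourgain \cite{Bou} constructed the Hartree model with a mass cutoff for $\be>2$. The measure \eqref{rho} was studied by Oh, Okamoto, and Tolomeo, who proved the following \cite[Theorems 1.1 and 1.16]{OOT}. Put
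\[
\g_c=\max\Big(\frac{\be+1}{\be-1},2\Big).
\]
\begin{itemize}
\item[(a)] For $\be>2$ and $\g_c\le\g<3$ (with $\g>2$ if $\be=3$), the truncated partition functions are bounded and $\rho$ exists, provided that $A$ is large enough.
\item[(b)] For $1<\be<2$, the truncated partition functions are unbounded.
\item[(c)] For $\be=2$, the measure exists if $\s$ is small, $\g=3$, and $A$ is large. If $\s$ is large, it exists for no $A$ and $\g$.
\end{itemize}
These results leave open whether $\g_c$ is optimal, where the thresholds in $A$ and $\s$ lie, and what happens at the thresholds. We know of no later publication that settles these questions; see \cite{Lu} for a recent account. Questions of this type have been answered for two lower-dimensional models. Oh, Sosoe, and Tolomeo \cite{OST} proved that the focusing $\Phi^6_1$-measure is normalizable at its critical mass. Barashkov, Seong, and Sosoe \cite{BSS} found the critical chemical potential of the $\Phi^3_2$-measure and proved non-normalizability there. For the Hartree model, both behaviors occur.

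Here is a summary of our result. The precise statements are Theorems \ref{THM:1} and \ref{THM:2}.

\begin{theorem}\label{THM:0}
There are explicit constants $\s_c$ and $A_c=A_c(\be,\s)$ with the following properties. If $1<\be<2$, or if $\be=2$ and $\s\ge\s_c$, then $\rho$ is never normalizable. For all other $\be>1$ and $\s>0$:
\begin{itemize}
\item[(i)] $\rho$ is normalizable if $\g>\g_c$, or if $\g=\g_c$ and $A>A_c$.
\item[(ii)] $\rho$ is not normalizable if $\g<\g_c$, or if $\g=\g_c$ and $A<A_c$.
\item[(iii)] If $\g=\g_c$ and $A=A_c$, then $\rho$ is normalizable for $\be=2$ and for $\frac52<\be\le5$, and is not for $2<\be<\frac52$. For $\be=\frac52$ and for $\be>5$, there is a transition at an explicit coupling constant $\s_*(\be)$.
\end{itemize}
\end{theorem}

\subsection{Renormalization and precise statements}

We follow the conventions of \cite{OOT}. The measure $dx$ on $\T^3$ has total mass one. We write $\pi_N$ for the projection onto frequencies $|n|\le N$, and put $u_N=\pi_Nu$, $\wick{u_N^2}=u_N^2-\E_\mu[u_N^2]$, and $S_N=\int\wick{u_N^2}\,dx$. Let
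\[
\RR_N(u)=\frac\s4\int(V*\wick{u_N^2})\,\wick{u_N^2}\,dx-A|S_N|^\g-\frac\s2\alpha_N,
\qquad
\alpha_N=\sum_{\substack{|n_1|,|n_2|\le N\\ n_1+n_2\ne0}}\frac{\ft V(n_1+n_2)}{\jb{n_1}^2\jb{n_2}^2}.
\]
Set $Z_N=\E_\mu[e^{\RR_N}]$ and $d\rho_N=Z_N^{-1}e^{\RR_N}d\mu$. For $\be>1$, $S_N$ and $\RR_N$ converge in $L^p(\mu)$, for all finite $p$, to limits $S$ and $\RR$ \cite[Lemma 5.1]{OOT}. We call $\rho$ \emph{normalizable} if $Z:=\E_\mu[e^{\RR}]<\infty$.

We next define the constants. For $1<\be<3$, let
\begin{gather*}
c_\be=\frac{2^{3-\be}\pi^{3/2}\Gamma(\frac{3-\be}2)}{\Gamma(\frac\be2)},\qquad
k_\be=\lim_{x\to0}\big(V(x)-c_\be|x|^{\be-3}\big),\\
p_\be=\sup_{\|\phi\|_{L^2(\R^3)}=1}\bigg\{\frac{c_\be}4\iint_{\R^3\times\R^3}\frac{\phi(x)^2\phi(y)^2}{|x-y|^{3-\be}}\,dx\,dy-\frac12\int_{\R^3}|\nabla\phi|^2dx\bigg\},
\end{gather*}
where $\R^3$ carries the usual Lebesgue measure. Hardy's inequality and scaling give $0<p_\be<\infty$, and $k_\be<0$ by Lemma \ref{LEM:V}. The number $p_2$ is a multiple of the Choquard--Pekar ground state energy \cite{Lieb}. Put
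\[
\s_c=\frac1{2\pi^2\sqrt{6p_2}},\qquad
A_c=\begin{cases}
p_2\s^2(1-\s/\s_c)^{-2},&\be=2,\ \s<\s_c,\\
p_\be\,\s^{2/(\be-1)},&2<\be<3,\\
\infty,&\be=3,\\
\frac\s4V(0),&\be>3.
\end{cases}
\]

\begin{theorem}\label{THM:1}
Let $\be>1$ and $\s,A,\g>0$.
\begin{itemize}
\item[(i)] If $\be<2$, or if $\be=2$ and $\s\ge\s_c$, then $Z=\infty$.
\item[(ii)] Let $\be>2$, or let $\be=2$ and $\s<\s_c$. Then $Z<\infty$ if $\g>\g_c$, or if $\g=\g_c$ and $A>A_c$. We have $Z=\infty$ if $\g<\g_c$, or if $\g=\g_c$ and $A<A_c$.
\item[(iii)] Whenever $Z<\infty$, we have $e^{\RR_N}\to e^\RR$ in $L^1(\mu)$. Thus $\rho_N\to\rho$ in total variation, and $\rho$ is equivalent to $\mu$. Whenever $Z=\infty$, we have $Z_N\to\infty$.
\end{itemize}
\end{theorem}

The remaining case is $\g=\g_c$, $A=A_c$. For $\be>3$, let
\[
P(x)=V(0)-V(x)\ge0,\qquad v_j=\sum_{n\ne0}|n|^j\jb n^{-\be},\qquad b=\sqrt{v_2/6}.
\]
Note that $v_j<\infty$ exactly when $\be>j+3$. Define
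\[
\s_*(\tfrac52)=\frac{3|k_{5/2}|}{8\pi^2}\Big(\frac3{14p_{5/2}}\Big)^{3/2},
\qquad
\s_*(\be)=\frac{9b}{4\pi^2\int P^{3/2}dx}\quad\text{for }\be>5.
\]
For $\be>7$, put $a_n=2\pi^2\s_*\int P^{1/2}(1-\cos n\cdot x)\,dx$ and
\begin{equation}\label{B}
B(\be)=\frac{3v_4}{16v_2}-1+\s_*k_2v_0-6\pi^2\s_*b\int P^{1/2}dx+\frac12\sum_{n\ne0}\jb n^{-\be}\Big(a_n-\frac{|n|^2}{4b}\Big)^2.
\end{equation}

\begin{theorem}[critical chemical potential]\label{THM:2}
Let $\g=\g_c$ and $A=A_c$. Then normalizability is given by the following table.
\begin{center}
\begin{tabular}{ll}
\toprule
Order of the potential&$Z<\infty$ exactly for\\
\midrule
$\be=2$&all $\s<\s_c$\\
$2<\be<5/2$&no $\s$\\
$\be=5/2$&$\s\le\s_*$\\
$5/2<\be\le5$, $\be\ne3$&all $\s$\\
$5<\be\le7$&$\s<\s_*$\\
$\be>7$ and $B(\be)>0$&$\s<\s_*$\\
$\be>7$ and $B(\be)\le0$&$\s\le\s_*$\\
\bottomrule
\end{tabular}
\end{center}
Moreover, $B(\be)\to\infty$ as $\be\downarrow7$, and $B(\be)<0$ for all $\be\ge9$.
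\end{theorem}

For $0<\be\le1$, the energy needs further counterterms, and \cite{OOT} left the focusing case aside. The next statement covers those counterterms, for which $\kappa_N(n)$ and $C_N$ are $O(N)$.

\begin{proposition}\label{PROP:low}
Let $0<\be\le1$ and $\s,A,\g>0$. Subtract from $\RR_N$ any quantity
\[
\sum_{|n|\le N}\kappa_N(n)\big(|\ft u(n)|^2-\jb n^{-2}\big)+C_N,\qquad\text{where }\sup_n|\kappa_N(n)|\les N^2,\quad |C_N|\les N^3.
\]
Then the resulting partition function satisfies $\log Z_N\ges N^{5-\be}$ for large $N$.
\end{proposition}

\begin{remark}
(i) The new thresholds have a simple explanation. At $A=A_c$, a soliton of large mass $M$ costs nothing to leading order. It also suppresses the Gaussian fluctuations around it, which lowers the Wick-ordered mass. For $2<\be<3$, this gains free energy of order $M^{3/(\be-1)}$, while the regular part $k_\be$ of the potential loses an amount of order $M^2$. The two balance at $\be=\frac52$. For $\be>3$, the gain has order $M^{3/2}$. It competes with the cost of localizing the soliton, which has order $M^{(\be+1)/(\be-1)}$ for $\be<5$ and $M^{3/2}$ for $\be>5$.

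(ii) The energy $p\RR$ has parameters $(p\s,pA,\g)$. Hence the theorems also give the exact set of $p$ for which the density of $\rho$ lies in $L^p(\mu)$.

(iii) For $7<\be<9$ and $\s=\s_*$, the criterion is the sign of the explicit number \eqref{B}. We have not proved that $B$ changes sign only once. We do not discuss the dynamical results of \cite{OOT}.
\end{remark}

The upper bounds in \cite{OOT} use the variational method of Barashkov and Gubinelli \cite{BG}. We instead linearize the interaction with an auxiliary Gaussian potential $W$. This is the Hubbard--Stratonovich transformation, used for defocusing Hartree models in \cite{FKSS}. For $\be=2$, it produces a real-valued analogue of the Schr\"odinger-wave measure of Seong \cite{Seong}. We also linearize the taming, with a slope chosen just above the principal eigenvalue of $\Delta-1+W$. The integral over $u$ is then a determinant, and Gaussian isoperimetry reduces the integral over $W$ to a deterministic inequality. Only the endpoint $\s=\s_*$, $\be>7$ needs a finer Laplace expansion.

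Our lower bounds use a soliton plus a Gaussian field with a large mass term. They sharpen the idea in \cite{OOT}, itself inspired by \cite{TW}, of paying for a soliton by removing Gaussian mass. A similar picture appears in Chatterjee's work \cite{Cha} on the discrete nonlinear Schr\"odinger equation.

\section{Notations and basic lemmas}

Functions are real-valued, and $\phi\in H^1$ is \emph{normalized} if $\|\phi\|_{L^2}=1$. Constants may depend on $\be,\s,A,\g$. We write $X\sim Y$ if $X\les Y\les X$. Put $V_0=V-1$ and
\[
Q(\varrho)=\sum_n\ft V_0(n)|\ft\varrho(n)|^2,\qquad f(s)=A|s|^\g-\frac\s4s^2,\qquad f^*(z)=\sup_{s\in\R}\Big(\frac{zs}2-f(s)\Big).
\]
With this notation,
\begin{equation}\label{RN}
\RR_N=\frac\s4Q(\wick{u_N^2})-f(S_N)-\frac\s2\alpha_N.
\end{equation}
Let $\theta(\tau)=\sum_ne^{-\tau|n|^2}$ and $\theta_0(\tau)=(\pi/\tau)^{3/2}$. Poisson summation gives $\theta=\theta_0\,(\sum_{j\in\Z}e^{-\pi^2j^2/\tau})^3$. In particular, $\theta-\theta_0$ is positive and bounded, and it vanishes to infinite order at $\tau=0$.

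\subsection{On the Bessel potential}

\begin{lemma}\label{LEM:V}
Let $1<\be<3$. Then $V(x)=c_\be|x|^{\be-3}+k_\be+O(|x|^{\be-1})$ for $|x|\le2$, and
\[
k_\be=\frac1{\Gamma(\be/2)}\int_0^\infty\tau^{\frac\be2-1}\big(e^{-\tau}\theta-\theta_0\big)d\tau<0.
\]
\end{lemma}

\begin{proof}
We have
\[
V(x)=\frac1{\Gamma(\be/2)}\int_0^\infty\tau^{\frac\be2-1}e^{-\tau}\theta_0(\tau)\sum_{k\in\Z^3}e^{-|x+2\pi k|^2/4\tau}d\tau.
\]
The terms $k\ne0$ give a smooth even function on $\{|x|\le2\}$. The term $k=0$, with $e^{-\tau}$ replaced by $1$, is $c_\be|x|^{\be-3}$. The expansion and the formula for $k_\be$ follow, since
\[
\int_0^\infty\tau^{\frac{\be-5}2}\min(1,\tau)\min(1,|x|^2/\tau)\,d\tau\les|x|^{\be-1}.
\]
Finally, $e^{-y}<1/y$ gives $\theta/\theta_0<(1+\tau/3)^3<e^\tau$.
\end{proof}

\subsection{On Gaussian integrals}

For a distribution $U$, let
\[
\D_N(U)=\log\E_\mu\Big[\exp\Big(-\frac12\int(U-1)\,\wick{u_N^2}\,dx\Big)\Big].
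\]

\begin{lemma}\label{LEM:D}
Let $U$ be bounded and suppose that $H_U=-\Delta+U$ is strictly positive. Then $\D_N(U)$ increases to
\begin{equation}\label{D}
\D(U)=\frac12\int_0^\infty\Big\{\Tr e^{-\tau H_U}-\theta(\tau)e^{-\tau}\Big(1-\tau\int(U-1)dx\Big)\Big\}\frac{d\tau}\tau.
\end{equation}
For constants $y\ge1$ and $z\ge0$, we have
\begin{gather}
\D(y)=\frac{2\pi^2}3y^{3/2}+\frac{k_2}2y+O(1),\label{Dy}\\
d(z):=\sum_n\Big(\frac1{\jb n^2}-\frac1{\jb n^2+z}\Big)=2\pi^2\sqrt{1+z}+k_2+O\big((1+z)^{-1}\big),\label{dz}\\
\D(1+z)-\frac z2d(z)=-\frac{\pi^2}3z^{3/2}+O(\sqrt{1+z}).\label{ent}
\end{gather}
\end{lemma}

\begin{proof}
Compute the finite-dimensional Gaussian integral and use $\log(a/a')=\int_0^\infty(e^{-\tau a'}-e^{-\tau a})\frac{d\tau}\tau$. This gives \eqref{D} for $\D_N$, with $H_U$ compressed to the range of $\pi_N$ and with $\theta$ summed over $|n|\le N$. The truncated integrand is nonnegative and increases with $N$. Indeed, by Peierls' inequality, each added mode $n$ raises the trace by at least
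\[
e^{-\tau\jb n^2-\tau\int(U-1)}\ge e^{-\tau\jb n^2}\Big(1-\tau\int(U-1)\Big).
\]
Monotone convergence proves \eqref{D}.

For $U=y$, the contribution of $\theta_0$ to \eqref{D} is $\frac{2\pi^2}3(y^{3/2}-1)-\pi^2(y-1)$. Its contribution to $d(z)=\int_0^\infty\theta\,(e^{-\tau}-e^{-\tau(1+z)})d\tau$ is $2\pi^2(\sqrt{1+z}-1)$. Lemma \ref{LEM:V} gives $\int_0^\infty(\theta-\theta_0)e^{-\tau}d\tau=k_2+2\pi^2$. This proves \eqref{Dy} and \eqref{dz}, and \eqref{ent} follows.
\end{proof}

We compare $\D(U)$ with its semiclassical approximation
\[
\Dsc(U)=\int\Big(\frac{2\pi^2}3U_+^{3/2}+\frac{k_2}2U\Big)dx.
\]

\begin{lemma}\label{LEM:sc}
\textup{(i)} Let $U$ be bounded, with $U\ge-\kappa$ and $H_U\ge\eps$, where $0<\eps\le1\le\kappa$. Then
\[
\D(U)\le\Dsc(U)+C+C\kappa^{3/2}\log(2\kappa/\eps)\int e^{-U/\kappa}dx.
\]
\textup{(ii)} If $U\in C^2$ and $U\ge1$, then
\[
-C-C\|\nabla^2U\|_{L^\infty}\int U^{-1/2}dx\le\D(U)-\Dsc(U)\le C.
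\]
\end{lemma}

\begin{proof}
Let $j_\tau(y)=e^{-\tau y}-e^{-\tau}+\tau e^{-\tau}(y-1)$, so that $\D(y)=\frac12\int_0^\infty\theta j_\tau(y)\frac{d\tau}\tau$. The Golden--Thompson inequality $\Tr e^{-\tau H_U}\le\theta(\tau)\int e^{-\tau U}dx$ (see \cite{Simon}) bounds the braces in \eqref{D} by $\theta\int j_\tau(U)dx$. With \eqref{Dy}, this proves the upper bound in (ii).

For (i), put $\widetilde U=\max(U,\kappa)$ and $I=\int e^{-U/\kappa}dx$. The set $\{U<\kappa\}$ has measure at most $eI$. For $\tau\le1/\kappa$, we have $|j_\tau(U)-j_\tau(\widetilde U)|\les\tau^2\kappa^2$ on this set. So the braces are at most $\theta\int j_\tau(\widetilde U)dx+C\tau^{1/2}\kappa^2I$. For $\tau>1/\kappa$, they are at most $\theta\int j_\tau(\widetilde U)dx+\Tr e^{-\tau H_U}$, and
\[
\Tr e^{-\tau H_U}\le e^{-\eps(\tau-1/\kappa)}\Tr e^{-H_U/\kappa}\les e^{-\eps\tau}\kappa^{3/2}I.
\]
Integrate in $\tau$, and use \eqref{Dy} and $\Dsc(\widetilde U)\le\Dsc(U)+C\kappa^{3/2}I$.

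For the lower bound in (ii), keep only contractible loops in the Feynman--Kac formula for the trace. A Brownian bridge of duration $\tau$ in $\R^3$ is centered and has variance $O(\tau)$. Jensen's inequality and Taylor's formula therefore give
\[
\Tr e^{-\tau H_U}\ge\theta_0(\tau)\big(1-C\tau^2\|\nabla^2U\|_{L^\infty}\big)\int e^{-\tau U}dx.
\]
Insert this in \eqref{D}. Replacing $\theta_0\int e^{-\tau U}$ by $\theta\int e^{-\tau U}$ changes the result by $O(1)$, and the claim follows from \eqref{Dy}.
\end{proof}

\subsection{Tools for normalizability}

Let $W$ be the centered Gaussian field with covariance $2\s V_0(x-y)$, independent of $u$. Almost surely, $W$ has spatial mean zero and lies in the H\"older--Besov space $\mathcal C^a$ for all $a<\frac{\be-3}2$. Let $\HH$ be the space of mean-zero functions $h$ with
\[
\|h\|_\HH^2=\sum_{n\ne0}\jb n^\be|\ft h(n)|^2<\infty.
\]
The Cameron--Martin norm of $W$ is $(2\s)^{-1/2}\|h\|_\HH$. We write $C_W$ for almost surely finite constants that depend on $W$.

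\begin{lemma}\label{LEM:HS}
Assume that $f(s)/|s|\to\infty$ as $|s|\to\infty$. Let $z=z(W)$ and $F(W)$ be real random variables such that
\[
f^*(z)+\sup_N\Big(\D_N(1+z-W)-\frac\s2\alpha_N\Big)\le F(W),\qquad\E\big[e^{F(W)}\big]<\infty.
\]
Then
\begin{equation}\label{tight}
\sup_NZ_N<\infty\qquad\text{and}\qquad\lim_{L\to\infty}\sup_N\E_\mu\big[e^{\RR_N}\mathbf 1_{\{|S_N|\ge L\}}\big]=0.
\end{equation}
\end{lemma}

\begin{proof}
We have $e^{\frac\s4Q(\varrho)}=\E[e^{\frac12\int W\varrho}]$. Let $f_L^*(z)=\sup_{|s|\ge L}(\frac{zs}2-f(s))$, so that $-f(S_N)\le f_L^*(z)-\frac z2S_N$ when $|S_N|\ge L$. Using \eqref{RN} and integrating first in $u$, we obtain
\[
\E_\mu\big[e^{\RR_N}\mathbf 1_{\{|S_N|\ge L\}}\big]\le\E\big[e^{F(W)+f_L^*(z)-f^*(z)}\big].
\]
The case $L=0$ is the first claim. The second follows by dominated convergence, since $f_L^*(z)\downarrow-\infty$.
\end{proof}

\begin{lemma}\label{LEM:Bor}
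Let $F$ be a Borel function. If $\sup_{h\in\HH}\{F(W+h)-\frac1{4\s}\|h\|_\HH^2\}<\infty$ almost surely, then $\E[e^{F(W)}]<\infty$.
\end{lemma}

\begin{proof}
The supremum is measurable for the completed law of $W$, since its superlevel sets are projections of Borel sets. So it is bounded by a constant $L$ on a set $\Omega_0$ of probability $\Phi(a)$ with $a>0$, where $\Phi$ is the standard normal distribution function. By Borell's inequality \cite{Bor}, the set $\Omega_0+\{\|h\|_\HH^2\le2\s r^2\}$ has inner probability at least $\Phi(a+r)$. Hence $\PP(F(W)>L+r^2/2)\le e^{-(a+r)^2/2}$, and
\[
\E\big[e^{F(W)-L}\big]\le1+\int_0^\infty re^{-ar}dr.\qedhere
\]
\end{proof}

\subsection{Tools for non-normalizability}

Let $U\ge1$ be bounded, and let $Y_U$ be the centered Gaussian field with covariance $H_U^{-1}$. Its law has density $\exp(-\frac12\int(U-1)\wick{u^2}-\D(U))$ with respect to $\mu$. Wick ordering always refers to $\mu$. For $M\ge0$ and normalized $\phi$, let $\nu$ be the law of $\sqrt M\phi+Y_U$. By Lemmas \ref{LEM:D} and \ref{LEM:sc} and the Cameron--Martin theorem, $d\nu/d\mu$ has finite moments of all orders. In particular, $\E_\nu[\RR_N]\to\E_\nu[\RR]$. By Jensen's inequality, $\log Z$ is at least $\E_\nu[\RR]$ minus the relative entropy of $\nu$. That is,
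\begin{equation}\label{trial}
\log Z\ge\E_\nu[\RR]-\frac M2\|\phi\|_{H^1}^2+\D(U)+\frac12\E\int(U-1)\,\wick{Y_U^2}\,dx.
\end{equation}
Put $d_U=-\E[S(Y_U)]$. Then $d_U\ge0$ because $H_U\ge1-\Delta$, and $d_{1+z}=d(z)$. Moreover,
\begin{equation}\label{var}
\E_\nu[S]=M-d_U,\qquad\Var_\nu(S)=4M\jb{\phi,H_U^{-1}\phi}+2\Tr H_U^{-2}\les1+\frac M{\inf U}.
\end{equation}
By hypercontractivity, the variance controls all centered moments of $S$.

\begin{lemma}\label{LEM:trial}
Let $\be>1$, and let $U=1+z$ with a constant $z\ge0$. Then
\[
\log Z\ge\frac\s4M^2Q(\phi^2)-\frac M2\|\phi\|_{H^1}^2-\frac{\pi^2}3z^{3/2}-\E_\nu[f(S)]-C\sqrt{1+z}.
\]
\end{lemma}

\begin{proof}
The form $Q$ ignores constants, and different Wiener chaoses are orthogonal. Hence
\[
\E_\nu[Q(\wick{u_N^2})]\ge M^2Q\big((\pi_N\phi)^2\big)+\E\big[Q\big((\pi_NY_U)^2\big)\big].
\]
The last term is $2\alpha_N$ with each $\jb{n_i}^2$ replaced by $\jb{n_i}^2+z$. It is therefore at least
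\[
2\alpha_N-4d(z)\sup_n\sum_k\ft V_0(n+k)\jb k^{-2},
\]
and the supremum is finite for $\be>1$. Now use \eqref{RN}, \eqref{trial}, \eqref{dz}, and \eqref{ent}.
\end{proof}

\section{Singular potentials: $\be<3$}\label{SEC:sing}

\subsection{The soliton energy on the torus}

Put $A_0=p_\be\s^{2/(\be-1)}$ and
\[
\EE(M)=\sup_{\phi\text{ normalized}}J(\phi),\qquad J(\phi)=\frac\s4M^2Q(\phi^2)-\frac M2\|\nabla\phi\|_{L^2}^2.
\]

\begin{lemma}\label{LEM:E}
For $1<\be<3$ and $M\ge1$,
\[
\EE(M)=A_0M^{\g_c}+\frac\s4(k_\be-1)M^2+O\big(M^{1+\frac2{\be+1}}\big).
\]
\end{lemma}

\begin{proof}
Let $J_{\R}$ be the analogous functional on $\R^3$, with kernel $c_\be|x|^{\be-3}$ in place of $V_0$. By scaling, $\sup J_\R=A_0M^{\g_c}$.

For $0<r\le1$, take a normalized smooth function $\chi$ supported in $\{|x|\le r\}$ with $\|\nabla\chi\|_{L^2}\les r^{-1}$. Given a normalized $\phi$, write $\chi(\cdot-y)\phi=\sqrt{\eta(y)}\,\phi_y$ with $\phi_y$ normalized. Then $\eta$ is a probability density, and
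\[
\int\eta(y)\phi_y^2\,dy=\phi^2,\qquad\int\eta(y)\|\nabla\phi_y\|_{L^2}^2dy=\|\nabla\phi\|_{L^2}^2+\|\nabla\chi\|_{L^2}^2.
\]
Since $Q$ is convex, $J(\phi)\le\sup_yJ(\phi_y)+CMr^{-2}$. The same holds for $J_\R$, whose kernel is also positive definite. Up to an error $O(Mr^{-2})$, both suprema may thus be restricted to functions supported in a ball of radius $r$. Identify such functions on $\T^3$ and $\R^3$ by the constant factor that preserves the $L^2$-norm. Then Lemma \ref{LEM:V} gives
\[
J=J_\R+\frac\s4M^2\big(k_\be-1+O(r^{\be-1})\big).
\]
Choose $r=M^{-1/(\be+1)}$.
\end{proof}

\subsection{A criterion for normalizability}

In the rest of this section, $2\le\be<3$ and $\g\ge\g_c$. For large $z$, the supremum defining $f^*(z)$ is attained at the unique large solution $s$ of
\begin{equation}\label{sz}
z=2\g As^{\g-1}-\s s.
\end{equation}
We regard $s$, $m=\sqrt z$, $d=d(z)$, and $M=s+d$ as functions of $z$, and define
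\[
\Psi(z)=\EE(M)-f(s)-\frac{\pi^2}3m^3.
\]
Since $\g\ge\g_c$, we have $m\les M\les m^{\be-1}$. As $\be<3$, it follows that
\begin{equation}\label{errors}
M^{\g_c}\les Mm^2,\qquad M^{1+\frac2{\be+1}}+M^2\,\frac{\log m}m=o(Mm)\quad\text{as }z\to\infty.
\end{equation}

\begin{proposition}\label{PROP:crit}
\textup{(i)} If $\limsup_{z\to\infty}\Psi(z)/(Mm)<0$, then \eqref{tight} holds.

\noindent\textup{(ii)} If $\liminf_{z\to\infty}\Psi(z)/(Mm)>0$, then $Z=\infty$.
\end{proposition}

Part (i) rests on a bound for the determinant, which we prove afterwards.

\begin{lemma}\label{LEM:det}
Almost surely, the following holds for all $h\in\HH$ and $z=m^2\ge4$. If $w=W+h$ satisfies
\begin{equation}\label{form}
w\le(1-z^{-1})(1+z-\Delta)
\end{equation}
as quadratic forms, then
\[
\sup_N\Big(\D_N(1+z-w)-\frac\s2\alpha_N\Big)\le\D(1+z)+C_Wm+\delta\|h\|_{L^2}^2.
\]
Here $\delta=Cm^{-1}\log m$, and $C$ is deterministic.
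\end{lemma}

We also use an elementary estimate. The Littlewood--Paley pieces $w_j$ of a distribution $w$ satisfy
\begin{equation}\label{LP}
\Big|\int w_j\phi\psi\,dx\Big|\les\|w_j\|_{L^\infty}\min\big(\|\phi\psi\|_{L^1},2^{-j}\|\phi\psi\|_{W^{1,1}}\big).
\end{equation}
Summing over $j$ gives, for normalized $\phi$,
\begin{equation}\label{Wphi}
\Big|\int w\phi^2dx\Big|\les\|w\|_{\mathcal C^{-3/5}}\|\phi\|_{H^1}^{2/3}.
\end{equation}
Since $\be\ge2$, the space $\mathcal C^{-3/5}$ contains $\HH$ and almost every realization of $W$.

\begin{proof}[Proof of Proposition \ref{PROP:crit}]
(i) Fix a large integer $z_0$ such that $4\s\delta\le1$ for $z\ge z_0$. For a mean-zero $w\in\mathcal C^{-3/5}$, let $z=z(w)$ be the least integer $z\ge z_0$ for which \eqref{form} holds. It exists by \eqref{Wphi}. Put
\[
F(w)=f^*(z)+\sup_N\Big(\D_N(1+z-w)-\frac\s2\alpha_N\Big).
\]
By Lemmas \ref{LEM:HS} and \ref{LEM:Bor}, it suffices to bound $F(W+h)-\frac1{4\s}\|h\|_\HH^2$ from above, uniformly in $h$. Let $w=W+h$. Lemma \ref{LEM:det} gives
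\begin{equation}\label{F1}
F(w)-\frac{\|h\|_\HH^2}{4\s}\le f^*(z)+\D(1+z)+C_Wm-I(h),\qquad I(h):=\frac{\|h\|_\HH^2}{4\s}-\delta\|h\|_{L^2}^2\ge0.
\end{equation}
This suffices when $z=z_0$.

Let $z>z_0$. By minimality, there is a normalized $\phi$ such that, with $T=\|\nabla\phi\|_{L^2}^2$,
\[
\int w\phi^2dx>\Big(1-\frac1{z-1}\Big)(z+T).
\]
By \eqref{Wphi} and Young's inequality, $\int W\phi^2\le m^{-4/3}T+C_Wm^{2/3}$. With $\eta=2m^{-4/3}$, we deduce
\begin{equation}\label{hphi}
\int h\phi^2dx\ge z+(1-\eta)T-C_Wm^{2/3}.
\end{equation}
On the other hand, completing the square in each Fourier mode gives
\begin{equation}\label{square}
\frac M2\int h\phi^2dx-I(h)\le\frac{\s M^2}4\sum_{n\ne0}\frac{|\ft{\phi^2}(n)|^2}{\jb n^\be-4\s\delta}\le\frac\s4M^2Q(\phi^2)+C\delta M^2.
\end{equation}
In the last step we used $|\ft{\phi^2}(n)|\le1$ and $\sum\jb n^{-2\be}<\infty$. Combining \eqref{hphi} and \eqref{square}, we obtain
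\[
-I(h)\le(1-\eta)^2\EE\Big(\frac M{1-\eta}\Big)-\frac{Mz}2+C\delta M^2+C_WMm^{2/3}.
\]
By Lemma \ref{LEM:E} and \eqref{errors}, the right-hand side is $\EE(M)-\frac12Mz+o(Mm)$. Here the error is a function of $z$ and $W$ only. Insert this in \eqref{F1}, and use $f^*(z)=\frac12zs-f(s)$, $M=s+d$, and \eqref{ent}. The result is
\[
F(w)-\frac{\|h\|_\HH^2}{4\s}\le\Psi(z)+o(Mm).
\]
By hypothesis, this is bounded above over all integers $z>z_0$.

(ii) Apply Lemma \ref{LEM:trial} with $M=s+d$. By \eqref{var} and $M\les z$, the variable $S$ has mean $s$ and bounded centered moments. Taylor's formula gives $\E_\nu[f(S)]\le f(s)+Cs^{\g-2}$, and $s^{\g-2}\sim m^2/s=o(Mm)$. Optimizing over $\phi$, we get $\log Z\ge\Psi(z)-o(Mm)\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:det}]
Let $K(w)=\pi_N(1+z-\Delta)^{-1/2}w(1+z-\Delta)^{-1/2}\pi_N$. This matrix has trace zero, since $w$ has mean zero. By \eqref{form}, its eigenvalues $x_i$ are at most $1-1/z$. Therefore
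\begin{equation}\label{det1}
\D_N(1+z-w)-\D_N(1+z)=-\frac12\sum_i\big(\log(1-x_i)+x_i\big)\le\frac14\Tr K(w)^2+C\log z\sum_i(x_i)_+^3.
\end{equation}
We have $\Tr K(w)^2=\sum_n\Pi_{N,z}(n)|\ft w(n)|^2$, where
\[
\Pi_{N,z}(n)=\sum_{|k|,|n-k|\le N}\frac1{(z+\jb k^2)(z+\jb{n-k}^2)}\les\min\big(m^{-1},\jb n^{-1}\big).
\]
Expanding the square, we find
\begin{equation}\label{det2}
\Tr K(w)^2\le\sum_n\Pi_{N,0}(n)|\ft W(n)|^2+Cm\|W\|_{H^{-1}}^2+Cm^{-1}\|h\|_{L^2}^2.
\end{equation}
The first sum has expectation $2\s\alpha_N$. By the Cauchy--Schwarz inequality, $\sup_n|\Pi_{N,0}(n)-\Pi_{\infty,0}(n)|\les N^{-1/2}$. Since $\sum\jb n^{-2\be}<\infty$, the centered sum converges in $L^2$ at the rate $N^{-1/2}$. By hypercontractivity, the same rate holds in $L^4$, so it converges almost surely. Thus the first sum is at most $2\s\alpha_N+C_W$ for all $N$.

Next, let $y_i$ be the eigenvalues of $K(W)$, with both lists in decreasing order. The Hoffman--Wielandt inequality gives
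\[
\sum_i(x_i-y_i)^2\le\Tr K(h)^2\les m^{-1}\|h\|_{L^2}^2.
\]
Since $x_i\le1$, we have $(x_i)_+^3\le8|y_i|^3+4(x_i-y_i)^2$. The Hilbert--Schmidt norm of $K(W_j)$ is $O(2^{-j/2}\|W_j\|_{L^\infty})$. By \eqref{LP}, its operator norm is $O(2^{-j}\|W_j\|_{L^\infty})$. Its Schatten $3$-norm is therefore $O(2^{-2j/3}\|W_j\|_{L^\infty})$, which is summable in $j$. Hence
\[
\sum_i(x_i)_+^3\le C_W+Cm^{-1}\|h\|_{L^2}^2.
\]
Together with \eqref{det1}, \eqref{det2}, and $\D_N(1+z)\le\D(1+z)$, this proves the lemma.
\end{proof}

\subsection{Evaluation of the criterion}\label{SUBSEC:eval}

By Lemma \ref{LEM:E} and \eqref{errors},
\begin{equation}\label{Psi}
\Psi=A_0M^{\g_c}-As^\g-\frac{\pi^2}3m^3+\frac\s4\big((k_\be-1)M^2+s^2\big)+o(Mm).
\end{equation}
Recall that $d=2\pi^2m+k_2+o(1)$. In each of the following cases, one part of Proposition \ref{PROP:crit} applies.

\step{Case 1: $\be=2$, $\g>3$.}
Here $s\to\infty$, $s=o(m)$, and $As^\g=(\frac1{2\g}+o(1))m^2s$. Since $6A_0(2\pi^2)^2=\s^2/\s_c^2$,
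\[
\Psi=\frac{\pi^2}3\Big(\frac{\s^2}{\s_c^2}-1\Big)m^3+\frac12\Big(\frac{\s^2}{\s_c^2}-\frac1\g+o(1)\Big)m^2s.
\]
Thus \eqref{tight} holds for $\s<\s_c$, and $Z=\infty$ for $\s\ge\s_c$.

\step{Case 2: $\be=2$, $\g=3$.}
Put $\ell=(6A)^{-1/2}$ and $\ell_1=\ell+2\pi^2$. By \eqref{sz}, $s=\ell m+s_0+o(1)$ with $s_0=\s/(12A)$. So $M=\ell_1m+s_0+k_2+o(1)$, and
\[
\Psi=\ell_1\big(A_0\ell_1^2-\tfrac16\big)m^3+O(m^2).
\]
The leading coefficient has the sign of $\sqrt{A_0/A}+\s/\s_c-1$. For $\s<\s_c$, it is negative if $A>A_c$ and positive if $A<A_c$. If $A=A_c$, then $6A_0\ell_1^2=6A\ell^2=1$. The terms containing $s_0$ cancel, and
\[
\Psi=\Big(\frac{k_2}2+\frac\s4\big(k_2\ell_1^2+\ell^2-\ell_1^2\big)+o(1)\Big)m^2.
\]
This coefficient is negative. Thus, for $\s<\s_c$, \eqref{tight} holds if $A\ge A_c$, and $Z=\infty$ if $A<A_c$.

\step{Case 3: $2<\be<3$, $\g=\g_c$.}
Now $s\sim m^{\be-1}$, $d=o(s)$, and $\Psi=(A_0-A+o(1))s^\g$. Thus \eqref{tight} holds for $A>A_0=A_c$, and $Z=\infty$ for $A<A_c$.

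Let $A=A_c$. By \eqref{sz},
\[
A(s+d)^\g-As^\g=\frac12(m^2+\s s)\,d\,\Big(1+\frac{\g-1+o(1)}2\cdot\frac ds\Big).
\]
Since $m^2=o(Mm)$, formula \eqref{Psi} becomes
\begin{equation}\label{Psi3}
\Psi=\frac{2\pi^2}3m^3+\frac\s4k_\be s^2+\frac\s2k_\be sd+\frac{\g-1+o(1)}4\cdot\frac{m^2d^2}s+o(Mm).
\end{equation}
For $\be<\frac52$, the first term dominates, and $Z=\infty$. For $\be>\frac52$, the second term dominates, and \eqref{tight} holds because $k_\be<0$.

For $\be=\frac52$, we have $\g=\frac73$ and $m^2=\frac{14}3p_\be(\s s)^{4/3}-\s s$. By the definition of $\s_*$,
\[
\frac{2\pi^2}3m^3=\frac{\s^2|k_\be|}{4\s_*}s^2-\Big(\frac\s2+o(1)\Big)sd,\qquad\frac{m^2d^2}{3s}=\Big(\frac{\s^2|k_\be|}{4\s_*}+o(1)\Big)sd.
\]
Substituting in \eqref{Psi3} and using $sd\sim Mm$, we get
\[
\Psi=\frac{\s|k_\be|}4\Big(\frac\s{\s_*}-1\Big)s^2+\frac\s4\Big(\Big(\frac\s{\s_*}-2\Big)|k_\be|-2+o(1)\Big)sd.
\]
Thus \eqref{tight} holds for $\s\le\s_*$, and $Z=\infty$ for $\s>\s_*$.

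\section{Bounded potentials: $\be>3$}\label{SEC:bdd}

In this section and the next, $\be>3$, $\g=2$, and $A\ge A_c=\frac\s4(1+v_0)$. Then $f^*(z)=z^2/(16A-4\s)$, which equals $z^2/(4\s v_0)$ at $A=A_c$. The field $W$ is almost surely continuous. For $h\in\HH$, we have
\begin{equation}\label{RK}
h(x)=\jb{h,V_0(\cdot-x)}_\HH,\qquad\|V_0\|_\HH^2=V_0(0)=v_0,\qquad\|h\|_{L^\infty}\le\sqrt{v_0}\,\|h\|_\HH.
\end{equation}
For a continuous function $w$ of mean zero, define
\begin{gather*}
\Lambda(w)=\sup_{\phi\text{ normalized}}\Big\{\int w\phi^2dx-\|\phi\|_{H^1}^2\Big\},\qquad z=z(w)=\Lambda(w)+\frac1{1+\|w\|_{L^\infty}},\\
F(w)=f^*(z)+\D(1+z-w).
\end{gather*}
Then $-1<z\le\max w$ and $H_{1+z-w}\ge(1+\|w\|_{L^\infty})^{-1}$. By Lemmas \ref{LEM:D} and \ref{LEM:HS}, the bound $\E[e^{F(W)}]<\infty$ implies \eqref{tight}. Lemma \ref{LEM:sc}\,(i) gives the rough estimate
\begin{equation}\label{rough}
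\D(1+z-w)\les(1+\|w\|_{L^\infty})^{3/2}\log(2+\|w\|_{L^\infty}).
\end{equation}

\begin{proposition}\label{PROP:bdd}
The conclusion \eqref{tight} holds if $A>A_c$. It also holds at $A=A_c$ if $3<\be\le5$, or if $\be>5$ and $\s<\s_*$.
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma \ref{LEM:Bor} for each continuous $W$. For $A>A_c$, it follows from \eqref{RK} and \eqref{rough}.

Let $A=A_c$ and suppose that the hypothesis fails. Since $F$ is bounded above on bounded sets, there is a sequence of $h\in\HH$ with
\[
t:=\|h\|_\HH/\sqrt{v_0}\to\infty\qquad\text{and}\qquad F(W+h)\ge\frac{\|h\|_\HH^2}{4\s}.
\]
Put $w=W+h$, $U=1+z-w$, and $\delta=tv_0-z\ge-C_W$. The last inequality reads
\begin{equation}\label{gap}
\frac{\delta\,(tv_0+z)}{4\s v_0}\le\D(U).
\end{equation}

\step{Upper bound on $\delta$.}
By \eqref{rough} and \eqref{gap}, $\delta\les t^{1/2}\log t$. Let $x_0$ be a maximum point of $h$. Then $h(x_0)\ge z-C_W=tv_0-o(t)$. By \eqref{RK},
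\[
\|h/t-V_0(\cdot-x_0)\|_\HH^2=2v_0-2h(x_0)/t\to0.
\]
Hence $U/t-P(\cdot-x_0)\to0$ uniformly. Moreover, $U\ge-Ct^{1/2}\log t$. Lemma \ref{LEM:sc}\,(i) now gives $\D(U)\le(\frac{2\pi^2}3\int P^{3/2}+o(1))t^{3/2}$. Using \eqref{gap} again, we obtain
\begin{equation}\label{up}
\limsup t^{-1/2}\delta\le\frac{4\pi^2\s}3\int P^{3/2}dx.
\end{equation}

\step{Lower bound on $\delta$.}
Let $\phi$ attain $\Lambda(w)$, and put $T=\|\nabla\phi\|_{L^2}^2$. Since $\int h\phi^2\le t\sqrt{v_0Q(\phi^2)}\le\frac t2(v_0+Q(\phi^2))$, we have
\begin{equation}\label{low}
\delta\ge\frac t2\big(v_0-Q(\phi^2)\big)+T-C_W.
\end{equation}
For $n\ne0$, put $c=\ft{\phi^2}(n)$ and $T_n=\|n\cdot\nabla\phi\|_{L^2}^2$. Integration by parts and the Cauchy--Schwarz inequality give
\[
|n|^2|c|=\Big|\int(e^{-in\cdot x}-c)\,n\cdot\nabla(\phi^2)\,dx\Big|\le2\sqrt{(1-|c|^2)T_n}.
\]
This is the uncertainty relation for an angle variable \cite{Bre}. It implies $1-|c|^2\ge|n|^4/(|n|^4+4T_n)$.

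Fix $R\ge1$, and let $v_{j,R}$ be the part of the sum $v_j$ with $|n|\le R$. Cubic symmetry gives $\sum_{|n|\le R}\ft V_0(n)T_n=\frac13v_{2,R}T$. By the Cauchy--Schwarz inequality,
\[
v_0-Q(\phi^2)\ge\sum_{0<|n|\le R}\frac{\ft V_0(n)|n|^4}{|n|^4+4T_n}\ge\frac{v_{2,R}^2}{v_{4,R}+\frac43v_{2,R}T}.
\]
Insert this in \eqref{low} and minimize over $T$. We get $\delta\ge(\frac32v_{2,R}t)^{1/2}-C_R-C_W$. Letting $R\to\infty$ after $t\to\infty$ gives
\[
\liminf t^{-1/2}\delta\ge3b,
\]
where $b=\infty$ for $\be\le5$. Under our assumptions, this contradicts \eqref{up}.
\end{proof}

\section{Further analysis at the critical chemical potential: $\be>5$}\label{SEC:fine}

Throughout this section, $\be>5$, $\g=2$, $A=A_c$, and $\s\ge\s_*$. We study potentials
\[
w=tV_0+g,\qquad g\in C^2,\quad\int g\,dx=g(0)=0,\quad r:=\|g\|_{C^2}\le t,
\]
for large $t$. On $[-\pi,\pi]^3$, we have $P(x)\sim|x|^2$ and $P(x)=b^2|x|^2+o(|x|^2)$. The remainder is $O(|x|^4)$ if $\be>7$.

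\subsection{Expansion of the free energy}

Let $\omega=b\sqrt t$. Let $\phi_t$ be the normalized multiple of $\chi(x)e^{-\omega|x|^2/2}$, where $\chi$ is a fixed even smooth cutoff supported in $\{|x|\le1\}$ and equal to $1$ near $0$. Define
\[
\ld=\int w\phi_t^2dx-\|\phi_t\|_{H^1}^2,\qquad G_t(g)=\frac{\ld^2-t^2v_0^2}{4\s v_0}+\Dsc(1+\ld-w).
\]
With $y_n=|n|^2/(4\omega)$, we also set
\begin{gather*}
X_t=t\sum_n\ft V_0(n)\big(e^{-y_n}-1+y_n\big),\qquad\zeta_t(n)=2\pi^2\s\int P^{1/2}(1-\cos n\cdot x)dx-\sqrt t\,(1-e^{-y_n}),\\
\Theta=-1+\s k_2v_0-6\pi^2\s b\int P^{1/2}dx+\frac{9b^2}{2v_0}.
\end{gather*}

\begin{lemma}\label{LEM:G}
We have $\ld=tv_0+O(\sqrt t)$ and
\[
2\s G_t(g)=3b\Big(\frac\s{\s_*}-1\Big)t^{3/2}+(X_t+\Theta)t+\sqrt t\sum_{n\ne0}\ft g(n)\zeta_t(n)+O\Big((1+X_t)\sqrt t+\frac{r^2}{\sqrt t}\Big).
\]
\end{lemma}

\begin{proof}
Up to errors $O(e^{-c\omega})$, uniform in $n$, we have $\ft{\phi_t^2}(n)=e^{-y_n}$ and $\|\nabla\phi_t\|_{L^2}^2=\frac32\omega$. Also $t\sum\ft V_0(n)y_n=\frac32\omega$, so $0\le X_t\le\frac32\omega$. Using $g(0)=0$, we obtain
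\[
\xi:=\ld-tv_0=-3\omega-1+X_t+\sum_n\ft g(n)(e^{-y_n}-1)+O(e^{-c\omega}).
\]
The last sum is $O(r/\omega)$ by Taylor's formula, because it is the average of $g$ against a centered Gaussian of variance $O(1/\omega)$. In particular,
\[
|\xi|\les\sqrt t,\qquad\xi+3\omega=O(1+X_t+r/\sqrt t).
\]
For $p>0$ and $y\in\R$, we have the elementary inequality
\begin{equation}\label{Taylor}
\big|(p+y)_+^{3/2}-p^{3/2}-\tfrac32p^{1/2}y\big|\les y^2p^{-1/2}.
\end{equation}
Apply it to $1+\ld-w=tP+(1+\xi-g)$. Since $P^{-1/2}$ is integrable,
\begin{align*}
2\s G_t(g)&=t\xi+\frac{\xi^2}{2v_0}+\frac{4\pi^2\s}3t^{3/2}\int P^{3/2}dx+2\pi^2\s\sqrt t\int P^{1/2}(\xi-g)\,dx\\
&\quad+\s k_2v_0t+O\big(\sqrt t+r^2/\sqrt t\big).
\end{align*}
Substitute the formula for $\xi$ in the first term, and replace $\xi$ by $-3\omega$ in the others. Finally, write $-g(x)=\sum\ft g(n)(1-e^{in\cdot x})$ and use that $P$ is even.
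\end{proof}

For $\be>7$ and $\s=\s_*$, we need to optimize over $g$. Put
\[
\bar\zeta_t=\frac1{v_0}\sum_n\ft V_0(n)\zeta_t(n),\qquad\Sigma_t=\sum_n\ft V_0(n)\big(\zeta_t(n)-\bar\zeta_t\big)^2,\qquad B_t=X_t+\Theta+\frac12\Sigma_t.
\]
Define $g_t$ by $\ft g_t(n)=\sqrt t\,\ft V_0(n)(\zeta_t(n)-\bar\zeta_t)$. Since $|\zeta_t(n)|\les|n|^2$ and $v_4<\infty$, both $X_t$ and $\Sigma_t$ are bounded. Moreover,
\begin{equation}\label{gt}
g_t(0)=0,\qquad\|g_t\|_\HH^2=\sqrt t\sum_n\ft g_t(n)\zeta_t(n)=t\Sigma_t,\qquad\|g_t\|_{C^2}\les\sqrt t.
\end{equation}

\begin{lemma}\label{LEM:Bt}
Let $\be>7$ and $\s=\s_*$. Then $B_t\to B(\be)$. If $B(\be)\le0$, then $\sqrt t\,B_t\to-\infty$.
\end{lemma}

\begin{proof}
The definition of $\s_*$ gives
\begin{equation}\label{suma}
\sum_n\ft V_0(n)a_n=2\pi^2\s_*\int P^{3/2}dx=\frac92b.
\end{equation}
Hence $v_0\bar\zeta_t=3b+X_t/\sqrt t$, and
\[
\Sigma_t=\sum_n\ft V_0(n)\zeta_t(n)^2-\frac{9b^2}{v_0}+O(t^{-1/2}).
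\]
As $t\to\infty$, we have $\zeta_t(n)\to\zeta_\infty(n):=a_n-\frac{|n|^2}{4b}$ and $X_t\to X_\infty:=\frac{3v_4}{16v_2}$. By dominated convergence, $B_t\to B(\be)$.

It remains to treat $B(\be)=0$. By Lemma \ref{LEM:B}, this forces $\be<9$, so $v_6=\infty$. Since $0\le1-e^{-y_n}\le y_n$,
\[
\zeta_t(n)^2\le\zeta_\infty(n)^2+2a_n\sqrt t\,(e^{-y_n}-1+y_n).
\]
The $a_n$ are bounded, so $B_t\le B(\be)-(X_\infty-X_t)+Ct^{-1/2}$. Finally,
\[
\sqrt t\,(X_\infty-X_t)=\sum_n\ft V_0(n)\,t^{3/2}\big(1-y_n+\tfrac12y_n^2-e^{-y_n}\big).
\]
The terms are nonnegative and converge to $\ft V_0(n)|n|^6/(384b^3)$. By Fatou's lemma, the sum tends to infinity.
\end{proof}

\subsection{Non-normalizability}

\begin{proposition}\label{PROP:non}
We have $Z=\infty$ if $\s>\s_*$. We also have $Z=\infty$ at $\s=\s_*$ if $5<\be\le7$, or if $\be>7$ and $B(\be)>0$.
\end{proposition}

\begin{proof}
We claim that, for $g\in\HH$ as above with $r\les\sqrt t$,
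\begin{equation}\label{lowG}
\log Z\ge G_t(g)-\frac{\|g\|_\HH^2}{4\s}-Ct^{3/4}.
\end{equation}
This implies the proposition by Lemma \ref{LEM:G}. Indeed, if $\s>\s_*$, take $g=0$. If $\s=\s_*$ and $\be\le7$, take $g=0$ and note that $X_t\to\infty$ by Fatou's lemma, since $v_4=\infty$. In the last case, take $g=g_t$. By \eqref{gt}, the right-hand side of \eqref{lowG} is then $\frac t{2\s}B_t-O(t^{3/4})$, which tends to infinity.

To prove \eqref{lowG}, let $U=1+\ld+L-w$ with $L=C_0\sqrt t$. We take $C_0$ so large that $U\ge\sqrt t$. Since $\|\nabla^2U\|_{L^\infty}\les t$, Lemma \ref{LEM:sc}\,(ii) gives $\D=\Dsc+O(t^{3/4})$ at both $U$ and $U+L$. By Jensen's inequality,
\[
\frac L2d_U\le\log\E\big[e^{-\frac L2S(Y_U)}\big]=\D(U+L)-\D(U).
\]
It follows that $d_U\les\sqrt t$. With \eqref{Taylor}, it also follows that
\begin{equation}\label{convex}
\D(U)-\frac L2d_U\ge2\D(U)-\D(U+L)\ge\Dsc(U-L)-Ct^{3/4}.
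\end{equation}

Since $\alpha_N$ is bounded for $\be>2$, completing the square in \eqref{RN} gives
\[
\RR\ge\frac12\int w\,\wick{u^2}\,dx-\frac{\|w\|_\HH^2}{4\s}-f(S)-C.
\]
Apply \eqref{trial} with this $U$, with $\phi=\phi_t$, and with $M=s+d_U$, where $s=\ld/(\s v_0)$. The two terms containing $\E\int w\,\wick{Y_U^2}$ cancel. By \eqref{var}, $\E_\nu[f(S)]\le f(s)+C\sqrt t$. We obtain
\begin{align*}
\log Z&\ge\frac{M\ld}2-\frac{\ld+L}2d_U+\D(U)-f(s)-\frac{\|w\|_\HH^2}{4\s}-C\sqrt t\\
&=\frac{\ld^2}{4\s v_0}+\D(U)-\frac L2d_U-\frac{\|w\|_\HH^2}{4\s}-C\sqrt t.
\end{align*}
By \eqref{RK}, $\|w\|_\HH^2=t^2v_0+\|g\|_\HH^2$. Now \eqref{lowG} follows from \eqref{convex}.
\end{proof}

\subsection{Normalizability at $\s=\s_*$}

\begin{proposition}\label{PROP:end}
If $\be>7$, $\s=\s_*$, and $B(\be)\le0$, then \eqref{tight} holds.
\end{proposition}

\begin{proof}
We show that $\E[e^{F(W)}]<\infty$, with $F$ as in Section \ref{SEC:bdd}. Since $\be>7$, the field $W$ is almost surely in $C^2$.

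\step{Step 1: centering at the maximum.}
The set of points $x$ with $W(x)\ge\max W-1$ and $|\nabla W(x)|\le1$ contains a ball of radius $c(1+\|W\|_{C^2})^{-1}$. Let $\Omega_1$ be the event that $0$ belongs to this set. Both $F$ and the law of $W$ are translation invariant, so
\[
\E\big[e^{F(W)}\big]\les\E\big[(1+\|W\|_{C^2})^3e^{F(W)}\mathbf 1_{\Omega_1}\big].
\]
Write $W=tV_0+g$ with $t=W(0)/v_0$. Then $g(0)=0$, the field $g$ is independent of $t$, and $t$ has density proportional to $e^{-t^2v_0/(4\s)}$. With $r=\|g\|_{C^2}$, we must show that
\begin{equation}\label{int}
\int_\R\E_g\Big[(1+|t|+r)^3\exp\Big(F(tV_0+g)-\frac{t^2v_0}{4\s}\Big)\mathbf 1_{\Omega_1}\Big]dt<\infty.
\end{equation}
On $\Omega_1$, we have $tv_0\ge-1$, $|z|\le|t|v_0+1$, and $|\nabla g(0)|\le1$. By \eqref{rough}, the exponent in \eqref{int} is at most $C(1+|t|+r)^{7/4}$.

Fix a large $t_0$. In the region where $t\le t_0$ or $r>t^{9/10}$, we have $|t|\les(1+r)^{10/9}$. There the exponent is at most $C(1+r)^{35/18}$, so this region gives a finite contribution by Fernique's theorem. From now on, $t>t_0$ and $r\le t^{9/10}$.

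\step{Step 2: the principal eigenvalue.}
Let $H=-\Delta+tP-g$, with lowest eigenvalues $E_0\le E_1$, and put $E=\jb{\phi_t,H\phi_t}$. Then $\Lambda(w)-\ld=E-E_0$. We have
\begin{equation}\label{gx}
|g(x)|\le|x|+Cr|x|^2\le1+C(1+r)P(x).
\end{equation}
Since $e^{-\omega|x|^2/2}$ is an eigenfunction of $-\Delta+\omega^2|x|^2$ with eigenvalue $3\omega$,
\[
\|(H-3\omega)\phi_t\|_{L^2}\les\big\|(t|x|^4+|x|+r|x|^2)\phi_t\big\|_{L^2}+e^{-c\omega}\les1+r/\sqrt t.
\]
In particular, $E=(3+o(1))\omega$.

By \eqref{gx}, $H\ge-\Delta+(1-o(1))tP-1$. Apply the IMS localization formula with a fixed partition of unity. On one piece, near $0$, we may assume $P\ge0.9\,b^2|x|^2$; on the other, $P\ges1$. The localization error is $O(1)$, and the second eigenvalue of $-\Delta+\omega^2|x|^2$ on $\R^3$ is $5\omega$. The min-max principle thus gives $E_1\ge4\omega$ for large $t$. Temple's inequality \cite[Theorem XIII.5]{RS} states that
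\[
0\le E-E_0\le\frac{\|(H-E)\phi_t\|_{L^2}^2}{E_1-E}\qquad\text{if }E<E_1.
\]
Since $0<z-\Lambda(w)\les1/t$, we conclude that
\begin{equation}\label{zld}
0\le z-\ld\les t^{-1/2}+r^2t^{-3/2}.
\end{equation}

\step{Step 3: the determinant.}
By \eqref{gx} and $z=tv_0+O(\sqrt t)$, the potential $U=1+z-w$ satisfies $U\ge\frac t2P-\kappa$ with some $\kappa\sim\sqrt t$. Hence $\kappa^{3/2}\int e^{-U/\kappa}dx\les1$. Lemma \ref{LEM:sc}\,(i) gives $\D(U)\le\Dsc(U)+C\log t$. Replacing $z$ by $\ld$ changes $f^*(z)+\Dsc(1+z-w)$ by $O(t|z-\ld|)$. By \eqref{zld} and Lemma \ref{LEM:G},
\[
F(w)-\frac{t^2v_0}{4\s}\le\frac t{2\s}(X_t+\Theta)+\mathcal L(g)+C\sqrt t+\frac{Cr^2}{\sqrt t},\qquad\mathcal L(g):=\frac{\sqrt t}{2\s}\sum_{n\ne0}\ft g(n)\zeta_t(n).
\]

\step{Step 4: integration.}
The field $g$ has covariance $2\s\big(V_0(x-y)-V_0(x)V_0(y)/v_0\big)$. For fixed $t$, it follows that $\mathcal L(g)$ has variance $t\Sigma_t/(2\s)$ and that $\E_g[\mathcal L(g)g]=g_t$. The Cameron--Martin formula, \eqref{gt}, and Fernique's theorem give, for large $t_0$,
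\[
\E_g\Big[e^{\mathcal L(g)+C\|g\|_{C^2}^2/\sqrt t}\Big]=e^{t\Sigma_t/(4\s)}\,\E_g\Big[e^{C\|g+g_t\|_{C^2}^2/\sqrt t}\Big]\le e^{t\Sigma_t/(4\s)+C'\sqrt t}.
\]
The remaining part of \eqref{int} is therefore at most
\[
C\int_{t_0}^\infty t^3\exp\Big(\frac{tB_t}{2\s}+C\sqrt t\Big)dt.
\]
This is finite by Lemma \ref{LEM:Bt}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{THM:1} and \ref{THM:2}]
We use the following comparison. If $\g>\g'$ and $A,A'>0$, then
\begin{equation}\label{comp}
A|s|^\g\ge A'|s|^{\g'}-C\qquad\text{for all }s\in\R.
\end{equation}

\step{Non-normalizability.}
Let $1<\be<2$. In Lemma \ref{LEM:trial}, take $M=d(z)\sim\sqrt z$. By \eqref{var}, $\E_\nu[f(S)]=O(1)$. Lemma \ref{LEM:E} gives $\log Z\ge A_0M^{\g_c}-CM^3$, which tends to infinity because $\g_c>3$.

Let $\be\ge3$, $\g=2$, and $A<A_c$. By concentrating $\phi$, we can choose a normalized $\phi$ with $\frac\s4(1+Q(\phi^2))>A$. Lemma \ref{LEM:trial} with $z=0$ then gives $\log Z\ge cM^2-CM\to\infty$.

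The other cases with $\g=\g_c$ in which the theorems assert $Z=\infty$, apart from $\be=2$ and $\s\ge\s_c$, are covered by Subsection \ref{SUBSEC:eval} and Proposition \ref{PROP:non}. For $\be=2$ and $\s\ge\s_c$, Case 1 of Subsection \ref{SUBSEC:eval} covers $\g>3$, and \eqref{comp} extends this to all $\g$. For $\g<\g_c$, use \eqref{comp} to compare with the exponent $\g_c$ and a chemical potential below $A_c$. Whenever $Z=\infty$, Fatou's lemma gives $Z_N\to\infty$.

\step{Normalizability.}
Let $\be>2$ and $\g>\g_c$. Choose $\g'$ with $\g_c<\g'<\min(\g,3)$. By \eqref{comp} and the result (a) of \cite{OOT} quoted in the introduction, $\sup_NZ_N<\infty$ for all $\s$ and $A$. Applying this with $A/2$ in place of $A$ gives \eqref{tight}.

In all other cases in which the theorems assert $Z<\infty$, we proved \eqref{tight} in Subsection \ref{SUBSEC:eval} and in Propositions \ref{PROP:bdd} and \ref{PROP:end}.

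It remains to show that \eqref{tight} implies uniform integrability of $e^{\RR_N}$. Choose $p>1$, with $p\s<\s_c$ if $\be=2$. Let $\widetilde\RR_N$ be the energy with coupling constant $p\s$, chemical potential $1$, and exponent $4$. We have already shown that $\sup_N\E_\mu[e^{\widetilde\RR_N}]<\infty$. On $\{|S_N|<L\}$, we have $p\RR_N\le\widetilde\RR_N+L^4$. So $e^{\RR_N}\mathbf 1_{\{|S_N|<L\}}$ is bounded in $L^p(\mu)$ for each $L$. Together with \eqref{tight}, this gives uniform integrability. Since $\RR_N\to\RR$ in probability, we conclude that $Z<\infty$ and that $e^{\RR_N}\to e^\RR$ in $L^1(\mu)$.

The last sentence of Theorem \ref{THM:2} is Lemma \ref{LEM:B}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:low}]
The inequality \eqref{trial} also holds for the truncated energy and its partition function. Apply it with $U=1+N^2$, with $\phi$ the normalized multiple of $\sum_{|n|\le N}e^{in\cdot x}$, and with
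\[
M=\sum_{|n|\le N}\Big(\frac1{\jb n^2}-\frac1{\jb n^2+N^2}\Big)\sim N.
\]
Since $\ft{\phi^2}(n)\ges1$ for $|n|\le N/2$, we have $\E_\nu[Q(\wick{u_N^2})]\ge M^2Q(\phi^2)\ges N^{5-\be}$. Under $\nu$, the variable $S_N$ is centered and has bounded moments. Also $\alpha_N\les N^2$ and $\E_\nu\|u_N\|_{L^2}^2\les N$. By these bounds and \eqref{ent}, all other terms are $O(N^3)$.
\end{proof}

\appendix
\section{On the sign of $B$}

\begin{lemma}\label{LEM:B}
We have $B(\be)\to\infty$ as $\be\downarrow7$, and $B(\be)<0$ for $\be\ge9$.
\end{lemma}

\begin{proof}
As $\be\downarrow7$, we have $v_4\to\infty$, while the other terms in \eqref{B} stay bounded below. This proves the first claim.

Let $q=P^{1/2}$ and $a=2\pi^2\s_*\ft q(0)$. We have $q=c\int_0^\infty(1-e^{-\tau P})\tau^{-3/2}d\tau$ with $c>0$, and $e^{-\tau P}=e^{-\tau v_0}e^{\tau V_0}$ has nonnegative Fourier coefficients. Hence $\ft q(n)\le0$ for $n\ne0$. Since $q$ is continuous and $q(0)=0$, it follows that $\sum_{n\ne0}|\ft q(n)|=\ft q(0)$. Every $n\ne0$ has at least six images under the symmetries of the cube, so $|\ft q(n)|\le\frac16\ft q(0)$. Thus
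\[
a\le a_n\le\tfrac76a\qquad\text{for }n\ne0.
\]
Expand the square in \eqref{B}. Using these bounds, \eqref{suma}, and $k_2<0$, we obtain
\[
B\le\frac{3v_4}{8v_2}-1-3ab+\frac{21}8ab-\frac32ab=\frac{3v_4}{8v_2}-1-\frac{15}8ab.
\]
From \eqref{suma} we also get $\frac92b\le\frac76av_0$, so $ab\ge\frac{9v_2}{14v_0}\ge\frac9{14}$. Therefore $B<\frac{3v_4}{8v_2}-2$, and it suffices to prove
\[
v_4-5v_2=\sum_n|n|^2(|n|^2-5)\jb n^{-\be}<0.
\]
After multiplication by $6^{\be/2}$, each term is nonincreasing in $\be$. So we may take $\be=9$.

The terms with $|n|^2=1$ and $|n|^2=2$ sum to $-24\cdot2^{-9/2}-72\cdot3^{-9/2}<-1.57$. Each positive term has $|n|^2\ge6$ and is at most $\jb n^{-5}$. There are $68$ positive terms with $\max_i|n_i|=2$, and they contribute at most $68\cdot7^{-5/2}<0.53$. By Jensen's inequality, $\jb n^{-5}$ is at most the integral of $|x|^{-5}$ over the unit cube centered at $n$. So the terms with $\max_i|n_i|\ge3$ contribute at most $\int_{|x|\ge5/2}|x|^{-5}dx=8\pi/25<1.01$. The total is negative.
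\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} N.~Barashkov, M.~Gubinelli, \emph{A variational method for $\Phi^4_3$}, Duke Math. J. 169 (2020), 3339--3415.

\bibitem{BSS} N.~Barashkov, K.~Seong, P.~Sosoe, \emph{Sharp phase transition in the grand canonical $\Phi^3$ measure at critical chemical potential}, arXiv:2508.08427.

\bibitem{Bor} C.~Borell, \emph{The Brunn--Minkowski inequality in Gauss space}, Invent. Math. 30 (1975), 207--216.

\bibitem{Bou} J.~Bourgain, \emph{Invariant measures for the Gross--Piatevskii equation}, J. Math. Pures Appl. 76 (1997), 649--702.

\bibitem{Bre} E.~Breitenberger, \emph{Uncertainty measures and uncertainty relations for angle observables}, Found. Phys. 15 (1985), 353--364.

\bibitem{BS} D.~Brydges, G.~Slade, \emph{Statistical mechanics of the 2-dimensional focusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. 182 (1996), 485--504.

\bibitem{CFL} E.~Carlen, J.~Fr\"ohlich, J.~Lebowitz, \emph{Exponential relaxation to equilibrium for a one-dimensional focusing non-linear Schr\"odinger equation with noise}, Comm. Math. Phys. 342 (2016), 303--332.

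\bibitem{Cha} S.~Chatterjee, \emph{Invariant measures and the soliton resolution conjecture}, Comm. Pure Appl. Math. 67 (2014), 1737--1842.

\bibitem{FKSS} J.~Fr\"ohlich, A.~Knowles, B.~Schlein, V.~Sohinger, \emph{The mean-field limit of quantum Bose gases at positive temperature}, J. Amer. Math. Soc. 35 (2022), 955--1030.

\bibitem{LRS} J.~Lebowitz, H.~Rose, E.~Speer, \emph{Statistical mechanics of the nonlinear Schr\"odinger equation}, J. Statist. Phys. 50 (1988), 657--687.

\bibitem{Lieb} E.~Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math. 57 (1977), 93--105.

\bibitem{Lu} L.~L\"u, \emph{Focusing Hartree Gibbs measures from grand-canonical Bose gases in two and three dimensions}, arXiv:2612.24610.

\bibitem{OOT} T.~Oh, M.~Okamoto, L.~Tolomeo, \emph{Focusing $\Phi^4_3$-model with a Hartree-type nonlinearity}, Mem. Amer. Math. Soc. 304 (2024); arXiv:2009.03251.

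\bibitem{OST} T.~Oh, P.~Sosoe, L.~Tolomeo, \emph{Optimal integrability threshold for Gibbs measures associated with focusing NLS on the torus}, Invent. Math. 227 (2022), 1323--1429.

\bibitem{RS} M.~Reed, B.~Simon, \emph{Methods of modern mathematical physics IV: Analysis of operators}, Academic Press, 1978.

\bibitem{Seong} K.~Seong, \emph{Phase transition of singular Gibbs measures for three-dimensional Schr\"odinger-wave system}, arXiv:2306.17013.

\bibitem{Simon} B.~Simon, \emph{Functional integration and quantum physics}, second edition, AMS Chelsea, 2005.

\bibitem{TW} L.~Tolomeo, H.~Weber, \emph{Phase transition for invariant measures of the focusing Schr\"odinger equation}, arXiv:2306.07697.

\end{thebibliography}

\end{document}
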